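\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vm}{\vc m}
\newcommand{\vn}{\vc n}
\newcommand{\vu}{\vc u}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathcal E_0}
\newcommand{\UU}{\mathbb U}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\en}{\mathsf e}
\newcommand{\dd}{\mathfrak d}
\newcommand{\us}{\underline s}

\begin{document}

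\title{\bf Statistical solutions to the Euler system of gas dynamics supported by weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complete Euler system in a smooth bounded domain in two or three dimensions, with arbitrary finite energy data. We construct a Markov semigroup whose trajectories are weak solutions, with constant total energy and the entropy inequality. The energy defect is thus zero, and not only asymptotically small. If the weak solution is not unique and the gas carries no conserved angular momentum, the selected trajectory converges exponentially to the equilibrium of maximal entropy. The construction has three steps:
\begin{itemize}
\item a regularization of subsolutions that respects the data and the wall;
\item convex integration at fixed pressure;
\item a semigroup selection that records the initial state in the values of the entropy.
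\end{itemize}
\end{abstract}

\section{Introduction}

An inviscid polytropic gas in a bounded container $\Omega\subset R^d$ obeys

\medskip\noindent{\bf the balance of mass and momentum}
\begin{equation}\label{i1}
\partial_t\vr+\Div\vm=0,\qquad \partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}+p\,\mathbb I\Big)=0;
\end{equation}
{\bf the balance of energy}
\begin{equation}\label{i2}
\partial_tE+\Div\Big((E+p)\frac{\vm}{\vr}\Big)=0;
\end{equation}
{\bf the entropy inequality}
\begin{equation}\label{i3}
\partial_tS+\Div\Big(S\frac{\vm}{\vr}\Big)\ge0.
\end{equation}
Here $S=\vr s$, and
\[
p=\vr^\gamma\exp\Big(\frac{S}{c_v\vr}\Big),\qquad E=\frac{|\vm|^2}{2\vr}+c_vp,\qquad c_v=\frac1{\gamma-1}.
\]
We prescribe $\vm\cdot\vn=0$ on $\partial\Omega$ and the initial state $(\vr_0,\vm_0,S_0)$. Throughout, $d=2,3$, the exponent $\gamma>1$ is arbitrary, and $\Omega$ is a bounded domain of class $C^\infty$.

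The results closest to ours are the following.
\begin{itemize}
\item Convex integration \cite{DS} gives infinitely many admissible weak solutions for particular data \cite{FKKM}, and such data are dense \cite{CF}. Some of these solutions approach a prescribed entropy profile \cite{AF}. For dense sets of data in the isentropic case see \cite{BM,CVY}. Existence for all finite energy data is Open Problem I of the survey \cite{Fs}.
\item For general data there are dissipative (measure--valued) solutions, and Borel semiflows can be selected among them \cite{BFH,FL}.
\item Demmel and Wiedemann \cite{DW} have just proved that the \emph{incompressible} Euler system on the torus has an energy admissible weak solution for every $L^2$ datum. They leave open domains with boundary and the local energy balance.
\end{itemize}

Following \cite{FF}, Feireisl \cite{F} defines a \emph{statistical solution} as the push forward of the law of the data by a Borel semiflow. His semiflow consists of the dissipative solutions that minimize a time-averaged Bregman distance to equilibrium, and he proves that their energy defect tends to zero as $t\to\infty$. He asks whether they are weak solutions, at least if \eqref{i2} is replaced by conservation of the total energy.

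We show that a different selection gives a statistical solution supported by weak solutions in precisely this sense (Theorems \ref{T1} and \ref{T2}). In particular, such weak solutions exist for all finite energy data. Each datum has a branching time $\tau\in[0,\infty]$ up to which the weak solution is unique. After $\tau$, our solution also satisfies \eqref{i2}. If $\tau<\infty$, its entropy tends to the maximum, as Clausius' form of the Second law requires, unless angular momentum prevents the gas from coming to rest. We do not prove \eqref{i2} up to the time $\tau$.

The idea of restarting a subsolution with a lower energy, and spending the gain on a mollification with time-dependent radius, is due to \cite{DW}, where the link between an energy deficit and non-uniqueness is also noted. Our existence proof for subsolutions adapts the minimax scheme of \cite{EL}. Energy fluxes are treated as additional unknowns in \cite{GK,M}, and solutions with finitely many states appear in \cite{LXX,AF}. The new points are the treatment of the wall, the observation that states of \emph{equal pressure} generate the whole convex hull for the complete system, the convergence to equilibrium, and the semiflow selection in a non-compact set of weak solutions.

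Section \ref{w} introduces weak solutions, subsolutions and the branching time. Section \ref{s} constructs solutions for data that branch immediately. The main result is stated in Section \ref{m} and proved in Section \ref{p}. Section \ref{c} discusses its limits.

\section{Weak solutions and subsolutions}\label{w}

Fix $\us\in R$ and $\underline M>0$. We write $U=(\vr,\vm,S)$, $\vu=\vm/\vr$, and
\[
D=\{\vr>0,\ S\ge\us\vr\}\cup\{0\}.
\]
Set $p(0)=E(0)=0$ and $E=\infty$ outside $D$. Then $p$ is convex on $D$, and $E$ is lower semicontinuous and strictly convex on $D$, see \cite{BFH}. As in \cite{F}, the phase space and the energy defect are
\[
\PP=\Big\{\UU=(U_0,\EE)\ \Big|\ \int_\Omega E(U_0)\le\EE,\ \int_\Omega\vr_0\ge\underline M\Big\},\qquad d_E(\UU)=\EE-\int_\Omega E(U_0).
\]
The set $\PP$ carries the topology of $W^{-\ell,2}(\Omega;R^{d+2})\times R$, $\ell>d$. Its subsets $\{\EE\le n\}$ are compact.

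Let $\dd$ be the distance to $\partial\Omega$. We extend $\vn$ to a field in $C_c^\infty(R^d;R^d)$ equal to minus the gradient of the signed distance near $\partial\Omega$. The \emph{layer} is a fixed thin neighbourhood of $\partial\Omega$ in $\Ov\Omega$ where normal coordinates are available.

\subsection{The relaxed system}

We use the variables $z=(y,p)=(\vr,\vm,S,\vc q,\mathbb K,p)$, with $\mathbb K$ symmetric, and put
\[
\mathbb T=\mathbb K+p\,\mathbb I,\qquad \en(z)=\tfrac12\tr\mathbb K+c_vp .
\]
Define $Z(0)=0$ and
\[
Z(U)=\big(\vr,\vm,S,S\vu,\vr\vu\otimes\vu,p(U)\big),\qquad \CC=\Ov{\rm conv}\,Z(D).
\]
For $\vr>0$ we have $Z(U)=(p^{1/\gamma}Y(\vu,s),p)$, where
\[
Y(\vu,s)=e^{-s/(\gamma c_v)}(1,\vu,s,s\vu,\vu\otimes\vu).
\]
Let $\CC_1$ be the closed convex hull of $\{Y(\vu,s)\mid \vu\in R^d,\ s\ge\us\}$. The substitution $\vu\mapsto\mathbb A\vu+\vc b$ induces the linear map
\[
L_{\mathbb A,\vc b}\,y=\big(\vr,\ \mathbb A\vm+\vr\vc b,\ S,\ \mathbb A\vc q+S\vc b,\ \mathbb{AKA}^T+\mathbb A\vm\otimes\vc b+\vc b\otimes\mathbb A\vm+\vr\,\vc b\otimes\vc b\big).
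\]
For a matrix $\mathbb R$ and a scalar $\pi$, we abbreviate $[\mathbb R,\pi]=(0,0,0,0,\mathbb R,\pi)$.

\begin{Lemma}\label{Lhull}
Let $z=(y,p)\in\CC$ and $r=2\gamma/(\gamma+1)$.
\begin{enumerate}
\item[(a)] We have $\mathbb K\ge0$, $p\ge0$, $E(U)\le\en(z)$, and $|(U,\vc q)|^r\le C(1+\en(z))$. If $E(U)=\en(z)$, then $z=Z(U)$.
\item[(b)] $\CC$ contains $(L_{\mathbb A,\vc b}y,p)$, $(\kappa y,\kappa^\gamma p)$ for $\kappa>0$, and $z+[\mathbb R,\pi]$ for $\mathbb R\ge0$, $\pi\ge0$.
\item[(c)] If $p>0$, then $y\in p^{1/\gamma}\CC_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) On $Z(D)$ we have $\vr(1+s^2)\le Cp^{1/\gamma}$. By the inequalities of Jensen and Cauchy--Schwarz, every $z\in\CC$ satisfies $U\in D$, $\mathbb K\ge\vm\otimes\vm/\vr$, $p\ge p(U)$, $\vr+|S|\le Cp^{1/\gamma}$, and
\[
|\vc q-S\vc v|^2\le Cp^{1/\gamma}\big(\tr\mathbb K-2\vm\cdot\vc v+\vr|\vc v|^2\big)\quad\mbox{for all }\vc v\in R^d.
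\]
Take $\vc v=0$ for the bound and $\vc v=\vu$ for the case of equality.

(b) The first two maps are linear and preserve $Z(D)$. Let $\vr\to0$ with $\vu=\vc v/\sqrt\vr$ and with the pressure fixed at $\pi>0$. Then $Z(U)\to[\vc v\otimes\vc v,\pi]$. So the closed convex set $\CC$ contains the cone of all $[\mathbb R,\pi]$ with $\mathbb R\ge0$, $\pi\ge0$, and is therefore invariant under its translations.

(c) Letting $s\to\infty$ shows $0\in\CC_1$. If $z=\sum\lambda_iZ(U_i)$ is a convex combination, then $y=\sum\lambda_ip_i^{1/\gamma}Y(\vu_i,s_i)$ and $\sum\lambda_ip_i^{1/\gamma}\le p^{1/\gamma}$. Hence $y\in p^{1/\gamma}\CC_1$, and this passes to the closure.
\end{proof}

Let $\mathcal Z$ be the set of finite vector measures on $\Ov\Omega$ whose absolutely continuous part ranges in $\CC$ and whose singular part is $[\mathbb R,\pi]$ with $\mathbb R\ge0$, $\pi\ge0$. By Lemma \ref{Lhull}(a),(b), a measure belongs to $\mathcal Z$ exactly when all mollifications of its extension by zero range in $\CC$. Thus $\mathcal Z$ is convex and weakly-* closed.

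For $\Psi=(\varphi,\bphi,\psi)\in C^1_c([0,\infty)\times\Ov\Omega;R^{d+2})$, set $F(z):\nabla\Psi=\vm\cdot\nabla\varphi+\mathbb T:\nabla\bphi+\vc q\cdot\nabla\psi$ and consider
\begin{equation}\label{w1}
\int_0^\infty\!\!\int_{\Ov\Omega}\big[U\cdot\partial_t\Psi+F(z):\nabla\Psi\big]\,{\rm d}t+\int_\Omega U_0\cdot\Psi(0)\le0 .
\end{equation}

\begin{Definition}[\bf Weak solution]\label{Dw}
A measurable function $U$ is a \emph{weak solution} with data $(U_0,\EE)$ if $\int_\Omega E(U(t))=\EE$ for a.a.\ $t>0$, and \eqref{w1} holds with $z=Z(U)$ whenever $\bphi\cdot\vn|_{\partial\Omega}=0$ and $\psi\ge0$.
\end{Definition}

This is the weak form of \eqref{i1}, \eqref{i3} with constant total energy. It is the notion proposed in \cite[Section 3.3]{F}: a dissipative solution with a Dirac Young measure and no defect.

\begin{Definition}[\bf Subsolution]
A weakly-* measurable map $t\mapsto z(t)\in\mathcal Z$ is a \emph{subsolution} with data $(U_0,\EE)$ if $\int_{\Ov\Omega}\en(z(t))\le\EE$ for a.a.\ $t>0$, and \eqref{w1} holds whenever $\bphi\cdot\vn|_{\partial\Omega}\le0$ and $\psi\ge0$.
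\end{Definition}

The sign condition says that the wall can only push. Indeed, the momentum part of \eqref{w1} is a positive functional of $\bphi\cdot\vn|_{\partial\Omega}$. So, after extension by zero,
\begin{equation}\label{w2}
\partial_t\vr+\Div\vm=0,\qquad\partial_t\vm+\Div\mathbb T=-g\vn,\qquad\partial_tS+\Div\vc q\ge0
\end{equation}
in $\mathcal D'((0,\infty)\times R^d)$, where $g\ge0$ is a measure on $(0,\infty)\times\partial\Omega$. Testing with $\chi(t)\vn$ gives
\begin{equation}\label{w3}
g([t_1,t_2]\times\partial\Omega)\le C(1+t_2-t_1).
\end{equation}

For a time-independent test function $\Psi$ of the above kind, $t\mapsto\int_\Omega U\cdot\Psi$ is the sum of a Lipschitz function and a non-decreasing one. Hence $U$ has one-sided weak limits in $L^r$. We always take $U(t)=U(t-)$ for $t>0$ and $U(0)=U_0$. Then $\int_\Omega E(U(t))\le\EE$ for all $t$. Cutting off test functions just before a given time shows that subsolutions can be shifted and concatenated at any time. Subsolutions with given data form a convex set.

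\begin{Lemma}\label{Lwall}
If $z(t)$ has no singular part, it suffices to check \eqref{w1} for $\bphi\cdot\vn|_{\partial\Omega}=0$ in the definition of a subsolution. In particular, $Z(U)$ is a subsolution for each weak solution $U$.
\end{Lemma}

\begin{proof}
Let $h\ge0$ be the value of $-\bphi\cdot\vn$ at the nearest boundary point. Let $\chi$ be smooth and non-increasing, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. The field $\bphi+\chi(\dd/\ep)h\vn$ is tangent to $\partial\Omega$. The added term contributes to \eqref{w1} the integral of $-\ep^{-1}\chi'h\,\vn\cdot\mathbb T\vn\ge0$, and terms that vanish as $\ep\to0$.
\end{proof}

\subsection{Existence of subsolutions}

\begin{Lemma}\label{Lex}
If $\int_\Omega E(U_0)\le\mathcal E<\infty$, there is a subsolution with data $(U_0,\mathcal E)$.
\end{Lemma}

\begin{proof}
We may assume $\mathcal E>0$. Let $h>0$ and $\int_\Omega E(U^-)\le\mathcal E$. We claim that some $z$ in the compact convex set $\{z\in\mathcal Z\mid\int\en(z)\le\mathcal E\}$ satisfies
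\begin{equation}\label{w4}
\int_\Omega(U-U^-)\cdot\Psi-h\int_{\Ov\Omega}F(z):\nabla\Psi\ge0
\end{equation}
for all $\Psi\in C^1(\Ov\Omega)$ with $\bphi\cdot\vn\le0$ and $\psi>0$, hence also for $\psi\ge0$. The left side is affine in each of $z,\Psi$ and continuous in $z$. By the minimax theorem \cite{Fan}, it is enough to find one $z$ for each such $\Psi$.

The conjugate function $E^*$ is finite and $C^1$, since $E$ is superlinear and strictly convex. For $\lambda>0$, the state $U_\lambda=\nabla E^*(\lambda\Psi)$ maximizes $\lambda U\cdot\Psi-E(U)$. Varying $\vm$ gives $\vm_\lambda=\vr_\lambda\lambda\bphi$. Varying $U$ along its ray gives $E^*(\lambda\Psi)=p(U_\lambda)=:p_\lambda$. Therefore
\[
\int_\Omega F(Z(U_\lambda)):\nabla\Psi=\int_\Omega\big(\bphi\cdot\nabla p_\lambda+p_\lambda\Div\bphi\big)=\int_{\partial\Omega}p_\lambda\,\bphi\cdot\vn\le0 .
\]
The function $\lambda\mapsto\int_\Omega E(U_\lambda)$ is continuous and tends to $0$ as $\lambda\to0$. It is unbounded. Otherwise $\int_\Omega E^*(\lambda\Psi)\le C\lambda$, while comparison with constant states $(1,0,S)$ gives $\lambda^{-1}\int_\Omega E^*(\lambda\Psi)\to\infty$, because $\psi>0$. Choose $\lambda$ with $\int_\Omega E(U_\lambda)=\mathcal E$. By maximality,
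\[
\lambda\int_\Omega(U_\lambda-U^-)\cdot\Psi\ge\mathcal E-\int_\Omega E(U^-)\ge0 .
\]
So $z=Z(U_\lambda)$ satisfies \eqref{w4}, and the claim follows.

Iterate \eqref{w4} starting from $U_0$, test the $n$-th step with $\Psi((n-1)h)$, and sum. The piecewise constant interpolants satisfy \eqref{w1} up to an error $o(1)$ as $h\to0$. Any weak-* limit is a subsolution.
\end{proof}

\subsection{The branching time}

For $\UU\in\PP$ define, with $\inf\emptyset=\infty$,
\[
\tau(\UU)=\inf\Big\{t\ge0\ \Big|\ \int_\Omega E(U(t))<\EE\ \mbox{ for some subsolution with data }\UU\Big\},
\]
and let $\PP_0=\{\tau=0\}$.

For a.a.\ $t<\tau$, every subsolution has $z=Z(U)$, by Lemma \ref{Lhull}(a). Applying strict convexity to the mean of two subsolutions, we see that all of them have the same $U(t)$ for $t<\tau$, and by left continuity for $t=\tau$. We write $\mathcal T_t\UU=(U(t),\EE)$ for this common value. Shifting and concatenation give
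\begin{equation}\label{w5}
\tau(\mathcal T_s\UU)=\tau(\UU)-s,\qquad\mathcal T_t\mathcal T_s\UU=\mathcal T_{t+s}\UU\qquad\mbox{for finite }s+t\le\tau(\UU).
\end{equation}

If a subsolution has $\int_\Omega E(U(t_1))<\EE$, Lemma \ref{Lex} continues it from $t_1$ with this lower energy. Hence $\tau<t$ if and only if, for some rational $t_0\in[0,t)$ and some integer $j\geq1$, there is a subsolution with
\begin{equation}\label{w6}
\int_{\Ov\Omega}\en(z(t'))\le\EE-1/j\quad\mbox{for a.a. }t'>t_0 .
\end{equation}
For $\EE\le n$, the pairs $(\UU,z)$ of data and subsolutions form a compact metrizable set in the weak-* topology, and \eqref{w6} is a closed condition. Thus $\tau$ is Borel. A Borel set with compact sections has a Borel uniformization \cite[Theorem 18.18]{K}. So subsolutions, with or without \eqref{w6}, can be chosen as Borel functions of the data. In particular, $(t,\UU)\mapsto\mathcal T_t\UU$ is Borel.

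\section{Construction of weak solutions}\label{s}

Given $\UU\in\PP$, the \emph{equilibrium} is the constant state $\Ov U=(\Ov\vr,0,\Ov S)$ with the same mass and with $|\Omega|E(\Ov U)=\EE$. Put $\Ov s=\Ov S/\Ov\vr$. By Jensen's inequality, a state with this mass and with energy less than $\EE$ satisfies
\begin{equation}\label{s1}
\us\,\Ov\vr\le\frac1{|\Omega|}\int_\Omega S<\Ov S .
\end{equation}

Let $\mathfrak K$ be the space of rigid velocity fields tangent to $\partial\Omega$, and let $\Pi$ be the $L^2$ projection onto $\mathfrak K$. We have $\mathfrak K=\{0\}$ unless $\Omega$ has a continuous rotational symmetry. Every subsolution conserves $\Pi\vm(t)=\Pi\vm_0=:\vc r$.

\begin{Proposition}\label{Pweak}
For $\UU\in\PP_0$ and $\alpha\in[1,2]$ there is a weak solution $U^\alpha$ with data $\UU$ such that $U^\alpha(t)$ is a Borel function of $(t,\UU,\alpha)$, and the following holds.
\begin{enumerate}
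\item[(a)] $\int_\Omega E(U^\alpha(t))=\EE$ for every $t>0$.
\item[(b)] On compact subintervals of $(0,\infty)$, $U^\alpha$ and $1/\vr^\alpha$ are bounded. Equation \eqref{i2} holds weakly, with test functions in $C^1_c((0,\infty)\times\Ov\Omega)$.
\item[(c)] $\int_\Omega(\Ov S-S^\alpha(t))$ is strictly decreasing for $t>0$. If $\vc r=0$, it tends to zero exponentially.
\item[(d)] For every $t>0$, $S^\alpha/\vr^\alpha\in\us+\alpha\mathbb Q_{>0}$ a.e.\ in $\Omega$.
\end{enumerate}
\end{Proposition}

The proof occupies this section. Sections \ref{sf}--\ref{sr} produce a continuous subsolution with values in ${\rm int}\,\CC$, and Section \ref{sc} turns it into a weak solution. The constants $c,C$ depend only on $\Omega,\gamma,\us,\underline M$ and an integer upper bound for $\EE$.

\subsection{Preliminaries}

A \emph{gauge} is a non-decreasing function $b:(0,\infty)\to(0,1]$. Fix a smooth non-decreasing $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$, and put
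\[
\langle b\rangle(t)=c\sum_{k\ge0}8^{-k}b(2^{-k})\beta(2^kt).
\]
Only terms with $2^{-k}<t$ contribute. Hence, for small $c$, $\zeta=\langle b\rangle$ is a smooth gauge, constant on $[2,\infty)$, with
\begin{equation}\label{s2}
\zeta+\dot\zeta+|\ddot\zeta|\le b,\qquad\zeta(0+)=\dot\zeta(0+)=0 .
\end{equation}

Let $\UU\in\PP_0$. For each $k\ge1$ choose, in a Borel way, a subsolution $z_k$ satisfying \eqref{w6} with $t_0=2^{-k}$ and some $j=j_k$. The subsolution $z^0=\sum2^{-k}z_k$ satisfies
\begin{equation}\label{s3}
\int_{\Ov\Omega}\en(z^0(t))\le\EE-\delta(t)\quad\mbox{for a.a. }t,
\end{equation}
with the gauge $\delta(t)=\sum_{2^{-k}<t}2^{-k}/j_k$. All later errors will be paid for out of $\delta$.

\subsection{Balancing a force by a positive stress}\label{sf}

For a symmetric tensor field $\mathbb R$, we write ${\rm Div}\,\mathbb R=\vc f$ if $\int_\Omega\mathbb R:\nabla\bphi=-\int_\Omega\vc f\cdot\bphi$ for all $\bphi\in C^1(\Ov\Omega)$ tangent to $\partial\Omega$. This forces $\Pi\vc f=0$.

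\begin{Lemma}\label{Lforce}
There are linear operators $\mathcal N$, $\mathcal B$ with values in continuous symmetric tensor fields on $\Ov\Omega$, bounded in the uniform norms, with the following properties.
\begin{enumerate}
\item[(a)] If $g\in C(\Ov\Omega)$ is supported in the layer, then ${\rm Div}\,\mathcal N[g]=g\vn$ and $\int_\Omega\tr\mathcal N[g]=\int_\Omega g\dd$. If $g\ge0$, then $\mathcal N[g]\ge0$.
\item[(b)] If $\vc f,G\in C(\Ov\Omega)$ and $\Pi\vc f=0$, then ${\rm Div}\,\mathcal B[\vc f,G]=\vc f$. If also $|\vc f|\le G$, then $\mathcal B[\vc f,G]\ge0$ and $\int_\Omega\tr\mathcal B[\vc f,G]\le C\int_\Omega G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Use normal coordinates $x=x'-\rho\,\vn(x')$, with volume element $J\,{\rm d}\rho\,{\rm d}x'$, and set
\[
\mathcal N[g]=\vn\otimes\vn\,J^{-1}\int_\rho^{\infty}gJ\,{\rm d}\rho' .
\]
By Fubini's theorem, $\int_\Omega\mathcal N[g]:\nabla\bphi=\int_\Omega g\,\vn\cdot(\bphi(x')-\bphi(x))$, and $\vn\cdot\bphi(x')=0$. The trace is computed in the same way.

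(b) Let $\omega$ be a smooth probability density with mean $\vc k$, supported close to $\vc k$. For $g\in C(\Ov\Omega)$ define $\mathcal K[g]$ by
\[
\int\mathcal K[g]:\mathbb H=\int_\Omega g(x)\int\omega(v)\int_0^1v\cdot\mathbb H(x+\theta v)v\ {\rm d}\theta\,{\rm d}v\,{\rm d}x .
\]
This is the convolution of $1_\Omega g$ with an integrable positive semidefinite kernel, so it is continuous. Suppose that the segments $[x,x+v]$, for $x\in{\rm supp}\,g$ and $v\in{\rm supp}\,\omega$, lie in $\Ov\Omega$. Taking $\mathbb H=\nabla\bphi$ gives
\begin{equation}\label{s4}
{\rm Div}\,\mathcal K[g]=g\vc k-(1_\Omega g)*(v\omega).
\end{equation}
The last term is bounded uniformly by $C\|g\|_{L^1}$.

Near an interior point, choose a basis of short vectors $\vc k_1,\dots,\vc k_d$ and put $\vc k_0=-\sum_{j\geq1}\vc k_j$. Near a boundary point $x_0$, choose a basis of short, strictly inward vectors whose sum is a negative multiple of $\vn(x_0)$, and put $\vc k_0=\vn(x)$. In both cases, locally, $\vc k_0+\sum_{j\ge1}a_j(x)\vc k_j=0$ with continuous $a_j\ge c$. If $f_j$ are the coordinates of $\vc f$ in this basis, then
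\[
\vc f=C_1G\,\vc k_0+\sum_{j\ge1}(f_j+C_1a_jG)\,\vc k_j .
\]
For a large constant $C_1$, the coefficients are non-negative whenever $|\vc f|\le G$.

Multiply by a finite partition of unity. Apply $\mathcal N$ to the coefficients of $\vn$ and the operators $\mathcal K$ to the others. This gives $\mathbb R_1$, linear in $(\vc f,G)$, with ${\rm Div}\,\mathbb R_1=\vc f-\vc f'$ and $\Pi\vc f'=0$. If $|\vc f|\le G$, then $\mathbb R_1\ge0$ and $\int_\Omega\tr\mathbb R_1+\|\vc f'\|_\infty\le C\int_\Omega G$.

The form $\int_{\partial\Omega}(\vc k\cdot\vn)(\vc k'\cdot\vn)$ on rigid fields has kernel $\mathfrak K$. So there is a rigid field $\vc k'$, linear in $\vc f'$, with $\int_{\partial\Omega}(\vc k\cdot\vn)(\vc k'\cdot\vn)=\int_\Omega\vc f'\cdot\vc k$ for all rigid $\vc k$. This is the compatibility condition for the traction problem
\[
\mathbb R_2=\nabla\vc w+\nabla\vc w^T+\Div\vc w\,\mathbb I,\qquad\Div\mathbb R_2=\vc f',\qquad\mathbb R_2\vn=(\vc k'\cdot\vn)\vn\ \mbox{ on }\partial\Omega .
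\]
Its solution is unique up to rigid fields and obeys the $W^{2,q}$ estimates of \cite{ADN}. With $q>d$ we get $\|\mathbb R_2\|_{C(\Ov\Omega)}\le C\|\vc f'\|_\infty$. Take $\mathcal B=\mathbb R_1+\mathbb R_2+C(\int_\Omega G)\mathbb I$ with $C$ large.
\end{proof}

\subsection{Regularization}

\begin{Lemma}\label{Lreg}
Let $z^0$ be a subsolution satisfying \eqref{s3}, and let $b$ be a gauge. There are smooth fields $z\in\CC$, $\vc f$ and $g\ge0$ on $(0,\infty)\times R^d$, supported in $\Omega$ at each time, with $g$ supported in the layer, such that
\begin{gather}
\partial_t\vr+\Div\vm=0,\qquad\partial_t\vm+\Div\mathbb T=\vc f-g\vn,\qquad\partial_tS+\Div\vc q\ge0,\label{s5}\\
\int_\Omega\en(z)\le\EE-\delta+Cb,\qquad\int_\Omega\big(|\vc f|+g\dd\big)+|\Pi\vm-\vc r|\le Cb .\label{s6}
\end{gather}
Moreover, $U(t)\rightharpoonup U^0(0+)$ as $t\to0$, and
\[
\Gamma(t):=1+\|(\vr,S)\|^2_{C^1([t,\infty)\times\Ov\Omega)}<\infty\quad\mbox{for }t>0 .
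\]
\end{Lemma}

\begin{proof}
\emph{Step 1: averaging in time.} Let $\zeta=\langle b\rangle$ and $h(t)=\int_0^t\zeta$. Fix a probability density $\omega\in C_c^\infty(1,2)$. With $\sigma=(t'-t)/h(t)$ and $A=1+\sigma\zeta(t)$, put
\[
k_j(t,t')=h(t)^{-1}\omega(\sigma)A^j,\qquad\{v\}_j(t)=\int k_j(t,t')\,v(t')\,{\rm d}t'.
\]
Since $(\partial_t+A\partial_{t'})\sigma=0$, we find
\[
\partial_tk_0+\partial_{t'}k_1=0,\qquad\partial_tk_1+\partial_{t'}k_2=\sigma\dot\zeta k_0 .
\]
By \eqref{w2}, the field
\[
z^1=\big(\{\vr^0\}_0,\{\vm^0\}_1,\{S^0\}_0,\{\vc q^0\}_1,\{\mathbb K^0\}_2,\{p^0\}_2\big)
\]
solves \eqref{s5} with $\vc f^1=\dot\zeta\{\sigma\vm^0\}_0$ and $g^1=\{g^0\}_2$. All three are smooth functions of $t>0$ with values in measures. Using \eqref{w3} and $t'>t$, we obtain
\[
\int\en(z^1)\le(1+2\zeta)^2(\EE-\delta),\qquad\|\vc f^1\|+|\Pi\vm^1-\vc r|\le Cb,\qquad\|g^1\|\le C(1+1/h),
\]
where $\|\cdot\|$ is the total variation. Since $A^2\ge1+\zeta$, Lemma \ref{Lhull}(b) leaves some room in the pressure:
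\begin{equation}\label{s7}
\big(y^1,\ p^1/(1+\zeta)\big)\in\mathcal Z .
\end{equation}

\emph{Step 2: change of variables.} Let $X(t,\cdot)$ be a smooth family of diffeomorphisms of $R^d$, with $\mathbb A=\nabla X$ and $\vc b=\partial_tX$. Write $X_\#$ for the push forward of measures. Suppose $(\vr,\vm,S,\vc q,\mathbb T)$ solves \eqref{s5} with total force $\vc h$. Then $X_\#L_{\mathbb A,\vc b}(\vr,\vm,S,\vc q,\mathbb T)$ solves \eqref{s5} with total force
\begin{equation}\label{s8}
X_\#\big(\mathbb A\vc h+\vr\,\partial_t\vc b+2(\vm\cdot\nabla)\vc b+\mathbb T:\nabla^2X\big).
\end{equation}
For mass and entropy, test the old relations with $\varphi\circ X$. For momentum, test the old mass equation with $\vc b\cdot(\bphi\circ X)$, test the old momentum equation with $\mathbb A^T(\bphi\circ X)$, and add.

\emph{Step 3: averaging in space.} Let $\ep=\langle c\,\zeta\min\{1,h\}\rangle$, with $c$ small, and
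\[
X(t,x)=x+\ep(t)\big(v-\vn(x)\big),\qquad|v|<\tfrac12 .
\]
These diffeomorphisms map $\Ov\Omega$ into $\{x\in\Omega\mid\dd\ge\ep/2\}$ and $\partial\Omega$ into $\{\dd\le2\ep\}$. Put $\kappa=1-2\|\nabla\vn\|_\infty\ep$, so that $\mathbb{AA}^T\ge\kappa\mathbb I$, and define
\[
z^v=X_\#\Big((L_{\mathbb A,\vc b}\,y^1,\ \kappa p^1)+\big[(\mathbb{AA}^T-\kappa\mathbb I)p^1,0\big]\Big).
\]
The push forward divides densities by $J=\det\mathbb A=1+O(\ep)$. Since $\ep\le c\zeta$, we have $J^{-1}\kappa\ge J^{-\gamma}/(1+\zeta)$. So \eqref{s7} and Lemma \ref{Lhull}(b) give $z^v\in\mathcal Z$.

The momentum flux of $z^v$ is the one in Step 2, and $\mathbb A\vn=\vn$ on $\partial\Omega$. Thus $z^v$ solves \eqref{s5} with $g^v=X_\#g^1$ and
\[
\vc f^v=X_\#\big(\mathbb A\vc f^1+\vr^1\partial_t\vc b+2(\vm^1\cdot\nabla)\vc b+\mathbb T^1:\nabla^2X+(\vn\circ X-\vn)g^1\big).
\]
Each new error in \eqref{s6} is at most $C(1+1/h)(\ep+\dot\ep+|\ddot\ep|)\le Cb$.

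Finally, average $z^v,\vc f^v,g^v$ against a smooth probability density compactly supported in $\{|v|<1/2\}$. The substitution $v=(x'-x)/\ep+\vn(x)$ shows that the averages are integrals of smooth kernels, hence smooth. The lower bounds on $h$ and $\ep$ on $[t,\infty)$ give $\Gamma(t)<\infty$. The limit at $t=0$ follows from $h,\zeta,\ep,\dot\ep\to0$ and the $L^r$ bound.
\end{proof}

\subsection{Mixing with the equilibrium}\label{sm}

Take $z$ from Lemma \ref{Lreg} with $b\le c\delta$, where $c$ is small. In this subsection we assume in addition that
\begin{equation}\label{s9}
\Pi\vm(t)=\vc r\quad\mbox{for all }t>0 .
\end{equation}
This is automatic if $\mathfrak K=\{0\}$, and will be arranged in Section \ref{sr} otherwise.

By \eqref{s1}, $\Ov s>\us$. Put $a_0=\langle\min\{b,(\Ov s-\us)/2\}\rangle$ and define $\xi$ by $\xi(0)=0$ and
\[
\dot\xi=\langle ba_0^2/\Gamma\rangle\ \mbox{ if }\vc r=0,\qquad\dot\xi=e^{-t}\langle ba_0^2/\Gamma\rangle\ \mbox{ if }\vc r\ne0 .
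\]
In the second case $\xi\le b$. Let $\eta=\tanh^2\xi$ and $a=a_0/\cosh\xi$. Since $\dot\eta=2(1-\eta)\sqrt\eta\,\dot\xi$, the bounds \eqref{s2} yield
\begin{equation}\label{s10}
\eta a^2+\eta|\vc r|^2+\Gamma\Big(\dot\eta+|\ddot\eta|+\frac{\dot\eta^2}{\eta a^2}\Big)\le C(1-\eta)b .
\end{equation}

Let $\Delta^{-1}$ be the inverse Neumann Laplacian, applied after subtracting the mean. Define the tangent fields $\vu^*,\vc v^*$ by
\[
\Ov\vr\,\vu^*=\vc r+\frac{\dot\eta}{\eta}\nabla\Delta^{-1}\vr,\qquad\Ov\vr\,a\,\vc v^*=\frac{\dot\eta}{\eta}\nabla\Delta^{-1}(S-\Ov s\vr).
\]
Let $z^*$ be the mean of the values of $Z$ at the two states with density $\Ov\vr$, velocity $\vu^*\pm\vc v^*$ and specific entropy $\Ov s\pm a$:
\[
z^*=\Big(\Ov\vr,\ \Ov\vr\vu^*,\ \Ov S,\ \Ov S\vu^*+\Ov\vr a\vc v^*,\ \Ov\vr(\vu^*\otimes\vu^*+\vc v^*\otimes\vc v^*),\ p(\Ov U)\cosh(a/c_v)\Big).
\]
With $a$ fixed, the first four entries of any nearby point determine a nearby mean of two states of the same form. Hence Lemma \ref{Lhull}(b) gives
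\begin{equation}\label{s11}
z^*+[\pi\mathbb I,\pi]\in{\rm int}\,\CC\quad\mbox{for every }\pi>0 .
\end{equation}

Consider $\widehat z=(1-\eta)z+\eta z^*$. On $\partial\Omega$ we have $\widehat\vm\cdot\vn=\widehat{\vc q}\cdot\vn=0$, and $\widehat{\mathbb T}\vn$ is normal. By direct computation, $\widehat z$ satisfies the mass equation, and
\begin{gather*}
\partial_t\widehat S+\Div\widehat{\vc q}\ge\frac{\dot\eta}{|\Omega|}\int_\Omega(\Ov S-S)>0,\\
\partial_t\widehat\vm+\Div\widehat{\mathbb T}=\widehat{\vc f}-(1-\eta)g\vn,\qquad\widehat{\vc f}=(1-\eta)\vc f-\dot\eta\,\vm+\partial_t(\eta\Ov\vr\vu^*)+\eta\Div\mathbb K^* .
\end{gather*}
By \eqref{s9}, $\Pi\widehat\vm=\vc r$ is constant. Also $\Pi(g\vn)=0$ by Lemma \ref{Lforce}(a). So $\Pi\widehat{\vc f}=0$. Elliptic estimates and \eqref{s10} give
\[
\eta\|(\vu^*,\vc v^*)\|_{C^1(\Ov\Omega)}^2+\|\widehat{\vc f}\|_{L^1}\le C(1-\eta)b,\qquad\int_\Omega\en(\widehat z)\le\EE-(1-\eta)(\delta-Cb).
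\]

We now cancel the forces. Set
\[
\mathbb R=(1-\eta)\mathcal N[g]+\mathcal B\Big[-\widehat{\vc f},\ \big(|\widehat{\vc f}|^2+(1-\eta)^2a_0^2\big)^{1/2}\Big].
\]
Then $\mathbb R\ge0$, $\int_\Omega\tr\mathbb R\le C(1-\eta)b$, and $\mathbb R$ is smooth in $t$ with values in $C(\Ov\Omega)$. As $b\le c\delta$, there is a smooth $\pi(t)>0$ such that
\[
z^\sharp=\widehat z+[\mathbb R+\pi\mathbb I,\pi]\qquad\mbox{satisfies}\qquad\int_\Omega\en(z^\sharp(t))=\EE\quad\mbox{for all }t>0 .
\]
By \eqref{s11} and convexity, $z^\sharp$ ranges in ${\rm int}\,\CC$.

As $t\to0$, $\eta\|\vu^*\|_{L^2}\le C\sqrt\eta\to0$. So $U^\sharp(t)\rightharpoonup U^0(0+)=(\vr_0,\vm_0,S^0(0+))$, where $S^0(0+)\ge S_0$. By Lemma \ref{Lwall}, $z^\sharp$ is a subsolution with data $\UU$, and it is continuous on $(0,\infty)\times\Ov\Omega$. The continuous field $\vc Q=-\nabla\Delta^{-1}\partial_t\en(z^\sharp)$ solves
\begin{equation}\label{s12}
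\partial_t\en(z^\sharp)+\Div\vc Q=0,\qquad\vc Q\cdot\vn|_{\partial\Omega}=0 .
\end{equation}
Finally,
\begin{equation}\label{s13}
\int_\Omega(\Ov S-S^\sharp)=(1-\eta)\int_\Omega(\Ov S-S)
\end{equation}
is strictly decreasing, since the last integral is positive and non-increasing. If $\vc r=0$, then $\dot\xi$ is a positive constant for $t\ge2$, and \eqref{s13} decays exponentially.

\subsection{Containers with rotational symmetry}\label{sr}

Suppose $\mathfrak K\ne\{0\}$. We obtain \eqref{s9} in two rounds. Place the origin at the barycentre of $\Omega$. Then $\mathfrak K$ consists of the fields $\mathbb Bx$, with $\mathbb B$ in the Lie algebra of the group of rotations preserving $\Omega$.

\emph{First round.} Take $z$ from Lemma \ref{Lreg}. The operator $\vc k\mapsto\Pi(\vr\vc k)$ on $\mathfrak K$ is uniformly positive definite, because $\int_\Omega\vr\ge\underline M$, $\|\vr\|_{L^r}\le C$, and a non-zero $\vc k$ vanishes only on a null set. Its time derivative is bounded, by the mass equation. We may therefore solve, in the group, the ordinary differential equation
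\[
\dot{\mathbb O}=\mathbb{OB},\qquad\Pi(\vm+\vr\,\mathbb Bx)=\mathbb O^T\vc r(\mathbb Ox),\qquad\mathbb O(0)=\mathbb I .
\]
By \eqref{s6}, $|\mathbb B|\le C(|\mathbb O-\mathbb I|+b)$. Gronwall's lemma gives $|\mathbb B|\le Cb$ on $(0,1]$. Differentiating the second relation and using $\partial_t\Pi\vm=\Pi\vc f$, we also get $|\dot{\mathbb B}|\le Cb$ there.

Replace $z$ by $X_\#(L_{\mathbb A,\vc b}y,p)$ with $X=\mathbb O(t)x$. By \eqref{s8}, the conclusions of Lemma \ref{Lreg} persist on $(0,1]$, and now \eqref{s9} holds there. Apply Section \ref{sm} on $(0,1]$, with $\Gamma$ computed on $[t,1]$ and with $\pi/2$ in place of $\pi$. We obtain a continuous subsolution $z^I$ on $(0,1]$, with values in ${\rm int}\,\CC$ and with energy less than $\EE$ at each time.

Fix a constant $z_c\in{\rm int}\,\CC$ with $\vm_c=\vc q_c=0$ and isotropic $\mathbb K_c$, as provided by \eqref{s11}. It is a stationary subsolution. Write $z^I(1)=(1-\mu)z'+\mu z_c$, where $\mu$ is the largest of the numbers $2^{-k}$, $k\geq1$, for which $z'$ ranges in $\CC$. Continue $z^I$ for $t>1$ by $(1-\mu)z''(t-1)+\mu z_c$, where $z''$ is a subsolution with data $(U',\int_\Omega\en(z'))$.

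Call the result $z^0$ again. It satisfies \eqref{s3} with a new gauge $\delta$. There is also a gauge $b_0$ such that $z^0(t')+\widetilde z\in\mathcal Z$ for a.a.\ $t'\ge t$ and all constants $|\widetilde z|\le b_0(t)$.

\emph{Second round.} Apply Lemma \ref{Lreg} to the new $z^0$ with $b=c\min\{\delta,b_0\}$. Fix a ball $B\Subset\Omega$. For $x\in B$, the map $z^0\mapsto z(t,x)$ is linear and uses only times $t'\ge t$. It sends $\mathcal Z$-valued families into $\CC$, and on constants it differs from the identity by $O(b)$. Hence the ball of radius $b_0(t)/2$ around $z(t,x)$ lies in $\CC$.

A non-zero element of $\mathfrak K$ has non-zero constant curl, so it is not orthogonal to all solenoidal fields in $C_c^\infty(B)$. Thus there is a linear map $\vc w$ from $\mathfrak K$ into these fields with $\Pi\vc w[\vc k]=\vc k$. Add $\vc w[\vc r-\Pi\vm(t)]$ to $\vm$. This correction and its time derivative are $O(b)$, and the correction tends to zero as $t\to0$. So $z$ stays in $\CC$, all conclusions of Lemma \ref{Lreg} persist, and \eqref{s9} holds. Section \ref{sm} now applies.

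\medskip
For every $\Omega$ we have thus constructed $(z^\sharp,\vc Q)$, and it depends on $\UU\in\PP_0$ in a Borel way. Indeed, $z_k$ and $z''$ are Borel selections, and $\mu$ is defined by closed conditions. The new gauges can be taken as infima over $[t,1]$ of positive continuous functions, cut off by their bounds for $t>1$. Everything else is given by explicit integrals, linear elliptic problems and one ordinary differential equation.

\subsection{Convex integration at fixed pressure}\label{sc}

From now on the continuous positive function $p=p^\sharp(t,x)$ is kept fixed, and the unknown is $w=(y,\vc Q)$. Perturbations of $w$ must solve
\begin{equation}\label{s14}
\partial_t\vr+\Div\vm=0,\quad\partial_t\vm+\Div\mathbb K=0,\quad\partial_tS+\Div\vc q=0,\quad\tfrac12\partial_t\tr\mathbb K+\Div\vc Q=0 .
\end{equation}

\subsubsection{Geometry}

Enumerate $\mathbb Q^d\times\mathbb Q_{>0}$ as $(\vu_i,\varsigma_i)$ and put $s_i=\us+\alpha\varsigma_i$. Let
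\[
W_i(p)=\big(p^{1/\gamma}Y(\vu_i,s_i),\ (E_i+p)\vu_i\big),
\]
where $E_i$ is the energy of the state with pressure $p$, velocity $\vu_i$ and specific entropy $s_i$. As $|\vu|\to\infty$, the last entry grows like $|\vu|^2\vu$, and the others at most quadratically. So the recession cone of the closed convex hull of the $W_i(p)$ contains $\{0\}\times R^d$, and this hull equals $p^{1/\gamma}\CC_1\times R^d$.

By Lemma \ref{Lhull}(c), $w_0=(y^\sharp,\vc Q)$ lies in the interior of this hull at each $(t,x)$. It therefore lies in
\[
\mathcal O_N(p)={\rm int\,conv}\{W_1(p),\dots,W_N(p)\}
\]
for some $N$. This condition is open in $(w,p,\alpha)$. By compactness, there is a least $N_l$ that works on all of $[2^l,2^{l+1}]\times\Ov\Omega$, for each $l\in\mathbb Z$. The function $N(t)=\min\{N_l\mid t\in[2^l,2^{l+1}]\}$ is lower semicontinuous and locally bounded. We call a continuous field $w$ \emph{confined} if $w(t,x)\in\mathcal O_{N(t)}(p(t,x))$ on $(0,\infty)\times\Ov\Omega$. This property survives uniformly small perturbations on a compact time interval.

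Let $\Omega_n$ be $\Omega$ with the faces of the dyadic cubes of side $2^{-n}$ removed. Let $P_n$ denote averaging over the intersections of these cubes with $\Omega$. Let $\mathcal X_n$ be the space of solutions of \eqref{s14} in $C_c^\infty((0,\infty)\times\Omega_n)$. Integrating \eqref{s14} shows that, at every time,
\begin{equation}\label{s15}
P_n\widetilde U=0,\qquad\int_\Omega\tr\widetilde{\mathbb K}=0\qquad\mbox{for }\widetilde w\in\mathcal X_n .
\end{equation}

Let $\mathcal A(\omega,\nu)$ be the symbol of the $d+3$ equations \eqref{s14}. It is onto for $\nu\ne0$, as one sees by choosing $\vm,\mathbb K,\vc q,\vc Q$ in this order. If $\omega=-\nu\cdot\vu_i$, then $\mathcal A(\omega,\nu)W_i(p)=(0,0,0,-(c_v+1)p\,\omega)$. Consequently,
\begin{equation}\label{s16}
W_i(p)-W_j(p)\in\ker\mathcal A(-\nu\cdot\vu_i,\nu)\quad\mbox{whenever }\nu\perp\vu_i-\vu_j .
\end{equation}
Here we use that the two pressures are equal. Since $d\ge2$, such a $\nu\ne0$ exists.

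As in \cite{R}, put $\mathcal L=\det(\mathcal{AA}^T)\,\mathbb I-\mathcal A^T{\rm adj}(\mathcal{AA}^T)\mathcal A$. This is a homogeneous polynomial of degree $2(d+3)$ with $\mathcal{AL}=0$. For $\nu\ne0$ it acts on $\ker\mathcal A$ as a positive multiple of the identity. Let $V\in C_c^\infty((0,\infty)\times\Omega_n)$ range in $\ker\mathcal A(\omega,\nu)$. Applying a suitable multiple of $k^{-2(d+3)}\mathcal L(\partial_t,\nabla)$ to
\begin{equation}\label{s17}
V(t,x)\sin\big(k(\omega t+\nu\cdot x)\big)
\end{equation}
gives an element of $\mathcal X_n$ that differs from \eqref{s17} by $O(1/k)$. By mollification, the same holds for continuous compactly supported $V$, with a uniform error $o(1)$.

\subsubsection{Removing the defect on a compact time interval}

\begin{Lemma}\label{Losc}
Let $w$ be confined, with $\int_\Omega\en(y(t),p(t))=\EE$ for all $t$. Let $I\subset(0,\infty)$ be a compact interval, $n\ge0$ and $\ep>0$. There is $\widetilde w\in\mathcal X_n$ such that $w+\widetilde w$ is confined and $\int_\Omega E(U+\widetilde U)>\EE-\ep$ for all $t\in I$.
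\end{Lemma}

\begin{proof}
Let $I'\subset(0,\infty)$ be a compact neighbourhood of $I$, and let $N=\max_{I'}N(t)$. Near any point $(t_0,x_0)$, $w$ is a convex combination of the $W_i(p)$, $i\le N(t_0)$, with continuous weights. This holds because an interior point has positive weights and these $W_i(p)$ span the space affinely. A partition of unity gives, on $I'\times\Ov\Omega$,
\[
w=\sum_{i\le N}\lambda_iW_i(p),\qquad\lambda_i\ge0\ \mbox{continuous},\qquad\sum\lambda_i=1,\qquad\lambda_i=0\ \mbox{ where }i>N(t).
\]

Fix $\theta\in(0,1)$ and an open $\Omega'\Subset\Omega_n$ with $|\Omega\setminus\Omega'|<\theta$. Take $\chi\in C_c({\rm int}\,I'\times\Omega_n;[0,1])$ equal to $1$ on $I\times\Omega'$. For $i<j$ choose non-zero vectors $\nu_{ij}\perp\vu_i-\vu_j$ of pairwise different lengths. Put $\sigma_{ii}=0$ and
\[
\sigma_{ij}=-\sigma_{ji}=\sin\big(k\,\nu_{ij}\cdot(x-t\vu_i)\big),\qquad\lambda_i'=\lambda_i+\chi\lambda_i\sum_j\lambda_j\sigma_{ij}.
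\]
The weights $\lambda'$ are continuous and non-negative, sum to one, and vanish where the $\lambda_i$ do. Moreover,
\[
\sum_i(\lambda'_i-\lambda_i)W_i=\sum_{i<j}\chi\lambda_i\lambda_j(W_i-W_j)\,\sigma_{ij}.
\]
By \eqref{s16} and \eqref{s17}, this is uniformly close, for large $k$, to an element of $\mathcal X_n$ supported in $I'\times\Omega$.

Set $H_\lambda(t)=\int_{\Omega'}(1-|\lambda|^2)=\int_{\Omega'}\sum_{i\ne j}\lambda_i\lambda_j$. By the Riemann--Lebesgue lemma and the Cauchy--Schwarz inequality, uniformly for $t\in I$,
\[
\lim_{k\to\infty}H_{\lambda'}=H_\lambda-\frac12\int_{\Omega'}\sum_{i\ne j}\lambda_i^2\lambda_j^2\le H_\lambda-\frac{H_\lambda^2}{2N^2|\Omega|}.
\]
Repeat this step, each time with a sufficiently large $k$. After a number of steps depending only on $\theta,N,|\Omega|$, we reach weights $\lambda''$ with $H_{\lambda''}\le2\theta$ on $I$. We also obtain $\widehat w\in\mathcal X_n$, supported in $I'\times\Omega$, such that
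\[
w+\widehat w=\sum_i\lambda_i''W_i+\mathsf r\quad\mbox{on }I'\times\Ov\Omega,
\]
with $\|\mathsf r\|_\infty\le\theta$ as small as we wish.

Take $\widetilde w=(1-\theta)\widehat w$. Then
\[
w+\widetilde w=(1-\theta)\sum_i\lambda_i''W_i+\theta\Big(w+\frac{1-\theta}{\theta}\,\mathsf r\Big)
\]
is confined if $\mathsf r$ is small enough. Since $|\lambda''|^2\le\max_i\lambda_i''$, its distance to the nearest $W_i(p)$ is at most $K(\theta+1-|\lambda''|^2)$, with $K$ independent of $\theta$. The function $\en-E$ vanishes at the $W_i(p)$. It is uniformly Lipschitz on their convex hull, $i\le N$, where the density is bounded below. With \eqref{s15} we conclude that $\EE-\int_\Omega E(U+\widetilde U)\le K'\theta$ on $I$, with $K'$ independent of $\theta$. Choose $\theta$ small.
\end{proof}

\subsubsection{Proof of Proposition \ref{Pweak}}

In each $\mathcal X_n$ fix a sequence whose members supported in $[1/j,j]\times\Omega$ are uniformly dense among all elements so supported, for every $j$. Start with $w_0$ and $n_0=0$. Given $w_{k-1}$ and $n_{k-1}$, let $\widetilde w$ be the first member of the sequence in $\mathcal X_{n_{k-1}}$ such that $w_k=w_{k-1}+\widetilde w$ is confined and $\int_\Omega E(U_k)>\EE-1/k$ on $[1/k,k]$. It exists by Lemma \ref{Losc}, since both conditions are open. By uniform continuity, there is a least $n_k>n_{k-1}$ with
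\begin{equation}\label{s18}
\int_\Omega E(P_{n_k}U_k(t))>\EE-1/k\quad\mbox{for }t\in[1/k,k].
\end{equation}
All these choices are Borel in $(\UU,\alpha)$.

By \eqref{s15}, $P_{n_k}U_l=P_{n_k}U_k$ for $l\ge k$. Confined fields are uniformly bounded on compact time intervals. Hence $U_k(t)$ converges weakly, locally uniformly in $t>0$, to a weakly continuous function $U^\alpha(t)$, which is Borel in $(t,\UU,\alpha)$. Jensen's inequality and \eqref{s18} give $\int_\Omega E(U^\alpha(t))\ge\EE$ for every $t>0$.

Fix $t>0$, and let $(y,\vc Q)$ be a weak-* limit point of $w_k(t)$. It ranges a.e.\ in the convex hull of the $W_i(p)$, $i\le N(t)$, and $\int_\Omega\en(y,p)=\EE$. Since $E(U^\alpha)\le\en(y,p)$, equality holds a.e. By strict convexity of $E$, at a.e.\ point $(y,\vc Q)$ is one of the $W_i(p)$. Thus the whole sequence converges, and
\[
(y,p)=Z(U^\alpha(t)),\qquad\vc Q=(E+p)\vu^\alpha .
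\]
This proves (a), (d) and the bounds in (b).

Each $(y_k,p)$ satisfies \eqref{w1} and has energy $\EE$, and each $w_k$ satisfies \eqref{s12}. Dominated convergence in $t$ shows that $U^\alpha$ is a weak solution satisfying \eqref{i2} for $t>0$. Finally, $\int_\Omega S^\alpha=\int_\Omega S^\sharp$ by \eqref{s15}, so (c) follows from \eqref{s13}. \qed

\section{Statistical solutions -- the main result}\label{m}

We denote by $E(U\,|\,\Ov U)=E(U)-E(\Ov U)-\nabla E(\Ov U)\cdot(U-\Ov U)$ the Bregman distance to equilibrium.

\begin{Theorem}[\bf Semiflow of weak solutions]\label{T1}
Let $\Omega\subset R^d$, $d=2,3$, be a smooth bounded domain, and let $\gamma>1$. There is a Borel map $\cS:[0,\infty)\times\PP\to\PP$ with
\[
\cS_0={\rm Id},\qquad\cS_{t+s}=\cS_t\circ\cS_s\quad\mbox{for all }t,s\ge0,
\]
such that the following holds for every $\UU\in\PP$, where $\cS_t\UU=(U(t),\EE)$ and $\tau=\tau(\UU)$.
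\begin{enumerate}
\item {\bf No energy defect.} $U$ is a weak solution with data $\UU$, and $d_E(\cS_t\UU)=0$ for every $t\ne\tau$.
\item {\bf Branching.} All weak solutions with data $\UU$ coincide for $t\le\tau$. If $\tau<\infty$, there is a continuum of them that are pairwise different at every $t>\tau$.
\item {\bf Local energy balance.} On compact subintervals of $(\tau,\infty)$, $U$ and $1/\vr$ are bounded. Equation \eqref{i2} holds weakly, with test functions in $C^1_c((\tau,\infty)\times\Ov\Omega)$.
\item {\bf Convergence to equilibrium.} If $\tau<\infty$ and $\Pi\vm_0=0$, there are $K,\lambda>0$, depending on $\UU$, such that
\[
\int_\Omega E(U(t)\,|\,\Ov U)\le Ke^{-\lambda t}\quad\mbox{for all }t>\tau .
\]
\end{enumerate}
\end{Theorem}

The condition $\Pi\vm_0=0$ is void unless $\Omega$ is rotationally symmetric, and it is necessary for convergence to a state of rest. The exception $t=\tau$ in part 1 does not depend on the selection, since all weak solutions have the same value at that time.

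Let $\mathfrak P[\PP]$ be the set of Borel probability measures on $\PP$. As in \cite{FF,F}, the \emph{statistical solution} associated with $\cS$ is the family
\[
\mathcal M_t:\mathfrak P[\PP]\to\mathfrak P[\PP],\qquad\mathcal M_t[\sigma]=(\cS_t)_\#\sigma,\qquad t\ge0 .
\]

\begin{Theorem}[\bf Statistical solution]\label{T2}
Under the hypotheses of Theorem \ref{T1}, the following holds for every $\sigma\in\mathfrak P[\PP]$.
\begin{enumerate}
\item {\bf Markov semigroup.} $\mathcal M_0={\rm Id}$ and $\mathcal M_{t+s}=\mathcal M_t\circ\mathcal M_s$. Each $\mathcal M_t$ is affine and maps $\delta_\UU$ to $\delta_{\cS_t\UU}$. The curve $t\mapsto\mathcal M_t[\sigma]$ is narrowly left continuous with right limits.
\item {\bf Regularity.} The dual operators $\mathcal M_t^*\mathcal G=\mathcal G\circ\cS_t$ preserve bounded Borel functions.
\item {\bf No energy defect.} We have $\mathcal M_t[\sigma]\{d_E>0\}\le\sigma\{\tau=t\}$. In particular,
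\[
\int_\PP d_E\ {\rm d}\mathcal M_t[\sigma]=0
\]
for all but countably many $t\ge0$. If $\int_\PP\EE\,{\rm d}\sigma<\infty$, this integral also tends to zero as $t\to\infty$ without exceptions.
\item {\bf Convergence to equilibrium.} If $\tau<\infty$ and $\Pi\vm_0=0$ $\sigma$-a.s., then $\mathcal M_t[\sigma]$ converges narrowly, as $t\to\infty$, to the law of $(\Ov U,\EE)$ under $\sigma$.
\end{enumerate}
\end{Theorem}

Parts 1 and 2, and the limit in part 3, are the properties established in \cite[Section 4]{F} for a semigroup of dissipative solutions.

\section{Proof of the main result}\label{p}

The selection methods of \cite{BFH,FL,F} rely on compactness of the solution set, which is not available for weak solutions. Instead, we arrange that a state on one of our trajectories determines where and when the trajectory started.

\subsection{Proof of Theorem \ref{T1}}

The relation $\alpha/\alpha'\in\mathbb Q$ is meagre in $[1,2]^2$. By Mycielski's theorem \cite[Theorem 19.1]{K}, there is a Cantor set $\Lambda\subset[1,2]$ in which any two distinct elements have an irrational ratio. Fix a Borel injection $\alpha:\PP_0\to\Lambda$ \cite[Theorem 15.6]{K}. Using Proposition \ref{Pweak}, define
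\[
\mathcal W:(0,\infty)\times\PP_0\to\PP,\qquad\mathcal W(t,\UU)=\big(U^{\alpha(\UU)}(t),\EE\big).
\]

This Borel map is injective. Indeed, if $\mathcal W(t,\UU)=\mathcal W(t',\UU')$, part (d) of the proposition gives $\alpha(\UU)/\alpha(\UU')\in\mathbb Q$, so $\UU=\UU'$. Part (c) then gives $t=t'$. By the Lusin--Souslin theorem \cite[Corollary 15.2]{K}, the range $\mathcal R$ of $\mathcal W$ is Borel, and so is $\mathcal W^{-1}$.

On $\mathcal R\cup\PP_0$, put $\cS_0={\rm Id}$ and, for $t>0$,
\[
\cS_t\UU=\begin{cases}\mathcal W(t_0+t,\mathbb V)&\mbox{if }\UU=\mathcal W(t_0,\mathbb V)\in\mathcal R,\\ \mathcal W(t,\UU)&\mbox{if }\UU\in\PP_0\setminus\mathcal R .\end{cases}
\]
This is a Borel semigroup on $\mathcal R\cup\PP_0$, and its trajectories are weak solutions.

For general $\UU$, \eqref{w5} shows that $\mathcal T_\tau\UU\in\PP_0$ when $\tau<\infty$. We set
\begin{equation}\label{p1}
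\cS_t\UU=\begin{cases}\mathcal T_t\UU&\mbox{if }t\le\tau,\\ \cS_{t-\tau}(\mathcal T_\tau\UU)&\mbox{if }t>\tau .\end{cases}
\end{equation}
On $\mathcal R\cup\PP_0$ this agrees with the previous definition. For $t\le\tau$, the reason is that weak solutions are subsolutions. For $t>\tau$, it is the semigroup law just noted.

The map \eqref{p1} is Borel. If $s\ge\tau$, the identity $\cS_{t+s}\UU=\cS_t\cS_s\UU$ follows from the semigroup law on $\mathcal R\cup\PP_0$. If $s<\tau$, it follows from \eqref{w5}.

Before $\tau$, the trajectory has no defect and satisfies $z=Z(U)$. After $\tau$, it is a time shift of a solution from Proposition \ref{Pweak}, or of a final segment of one. Concatenation and parts (a), (b) of the proposition give assertions 1 and 3.

Uniqueness up to $\tau$ follows from Lemma \ref{Lwall}. If $\tau<\infty$, continue from $\mathcal T_\tau\UU$ by the solutions $U^\alpha$, $\alpha\in\Lambda$. By part (d), they are pairwise different at every later time. This proves assertion 2.

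Mass, $\EE$ and $\Pi\vm$ are constant along trajectories, and hence so is $\Ov U$. For $t>\tau$, the state $U(t)$ has the same mass and energy as $\Ov U$. Therefore
\[
\int_\Omega E(U(t)\,|\,\Ov U)=\partial_SE(\Ov U)\int_\Omega(\Ov S-S(t)),
\]
and part (c) gives assertion 4. \qed

\subsection{Proof of Theorem \ref{T2}}

The trajectories of $\cS$ are left continuous with right limits in $\PP$. Assertions 1 and 2 follow from this, from the Borel semigroup property, and from dominated convergence.

By Theorem \ref{T1}, $d_E(\cS_t\UU)>0$ implies $\tau(\UU)=t$. The law of $\tau$ has at most countably many atoms, and
\[
\int_\PP d_E\ {\rm d}\mathcal M_t[\sigma]\le\int_{\{\tau=t\}}\EE\ {\rm d}\sigma .
\]
This proves assertion 3.

Strict convexity gives $E(U\,|\,\Ov U)\ge k\min\{|U-\Ov U|,|U-\Ov U|^2\}$, with $k>0$ depending on $\Ov U$. Under the hypothesis of assertion 4, therefore, $U(t)\to\Ov U$ in $L^1(\Omega)$ for $\sigma$-a.a.\ data. Dominated convergence completes the proof. \qed

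\section{Conclusion}\label{c}

In two and three dimensions, statistical solutions of the Euler system can be built from weak solutions alone, for all finite energy data. By weak--strong uniqueness \cite[Theorem 6.2]{FLMS}, the selected trajectory is the strong solution as long as the latter exists, provided $\EE=\int_\Omega E(U_0)$. The hypothesis $\tau<\infty$ for convergence to equilibrium cannot be dropped: a gas at rest with constant pressure and smooth non-constant density is a stationary strong solution.

The result has the following limits.
\begin{itemize}
\item The local energy balance \eqref{i2} is proved only for $t>\tau$. This means all $t>0$ when there are weak solutions that differ at arbitrarily small times, or when $d_E(\UU)>0$. In general, we answer \cite[Open Problem I]{Fs} with \eqref{i2} replaced by conservation of the total energy. If the problem has a solution in its original form, that solution agrees with ours up to $\tau$.
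\item We obtain \eqref{i3} and the bound $s\ge\us$, but we do not claim renormalized entropy inequalities.
\item The case $d=1$, which is included in \cite{F}, is not covered, because \eqref{s16} needs a transversal direction.
\item Our selection involves arbitrary choices and is not proposed as a physical criterion. It does not decide whether the Bregman minimizer of \cite{F} is itself a weak solution.
\end{itemize}

\end{document}
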